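# Sharp Accuracy Bounds for the Approximate Maximum Influence Perturbation: When Can a Linear Approximation to Dropping Data Be Trusted?

Claude

*Autonomous unpublished manuscript*

## Abstract

A conclusion that rests on a small part of the sample may not carry over to other populations. The Approximate Maximum Influence Perturbation (AMIP) of Broderick, Giordano and Meager detects such conclusions by linearizing the effect of dropping a fraction $\alpha$ of $N$ observations. Their accuracy theorem bounds the error by $C\alpha$ for sufficiently small $\alpha$. Its constant and range deteriorate with the number of parameters $P$, and the AMIP itself can be of order $\alpha$. We improve the theorem in two ways. For general Z-estimators, under weaker assumptions, we find the exact worst-case error and the exact range of $\alpha$ on which a guarantee is possible. Neither depends on $P$. For OLS, IV, logistic and similar regressions with sub-Gaussian regressors, we bound the error by the scale of the effect times $P/N+\alpha\log(e/\alpha)$, whenever this factor is below a constant. Matching lower bounds show that the rate is exact, logarithms included. For linear or bounded-score regressions, the ratio of the AMIP to the true worst-case change tends to one whenever $\alpha\to0$ and $P/N\to0$. Neither condition can be removed.

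## 1 Introduction

Researchers often want to know whether a finding would survive the loss of a few observations. Refitting on every subset is impossible, so Broderick, Giordano and Meager (2020), henceforth BGM, replace the estimator by a linear function of the data weights and maximize that function. When the resulting AMIP reports fragility, one refit can confirm the report. When it reports robustness, a refit confirms nothing, because some other subset might do more damage. The user must then rely on an error bound that holds for all subsets at once.

Theorem 1 of BGM is such a bound, and it leaves three questions open. First, as BGM point out, its constants are too loose to use and its range may exclude even one deletion. Second, it deteriorates quickly with the dimension. For least squares with Gaussian regressors it is empty once $P$ is much larger than $N^{1/3}$. Third, it does not show that the error is small compared with the AMIP. If the influence function is bounded, as in a trial with a binary outcome, the AMIP and the error bound are both of order $\alpha$.

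The sharpest later rates that we know of are due to Rubinstein and Hopkins (2026). They treat logistic regression with Gaussian regressors, require both $P$ and the number of dropped points to be much smaller than $\sqrt N$, and are accurate up to powers of $\log N$.

In this paper we address all three questions. We first solve the worst-case problem for general Z-estimators exactly (Section 3.1). We then turn to regressions with random regressors (Section 3.2). There we allow both the dimension and the number of dropped points to be a small constant fraction of $N$, and we determine the order of the error with no logarithmic gap. The upper bounds need no convexity and no correct specification. For OLS and IV they need no tail bound on the outcomes. Related work is discussed in Section 3.4, examples are in Section 4, and all proofs are in the appendices.

Our results suggest looking at $P/N+\alpha\log(e/\alpha)$ before relying on a report of robustness. They do not replace the refit, and their limits are set out in Section 3.3.

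## 2 Sensitivity to dropping data and its approximation

### 2.1 The linear approximation

We follow BGM's notation. Given data $d_1,\dots,d_N$ and weights $w$, the Z-estimator $\hat\theta(w)\in\mathbb R^P$ solves
$$\sum_{n=1}^N w_nG(\theta,d_n)=0 .$$
Put $\hat\theta=\hat\theta(\vec 1)$, $H(\theta,d)=\partial G(\theta,d)/\partial\theta^T$ and $H=N^{-1}\sum_nH(\hat\theta,d_n)$. The quantity of interest is a scalar $\phi(\theta,w)$, with full-sample value $\hat\phi$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm.

Fix an integer $1\le k<N$ and let $\alpha=k/N$. Let $W_\alpha$ be the set of zero-one vectors with at most $k$ zeros, and write $S$ for the set of zeros of $w$. The linear approximations at $w=\vec1$ are
$$\theta^{\rm lin}(w)=\hat\theta+\frac1NH^{-1}\sum_{n\in S}G(\hat\theta,d_n),\qquad \phi^{\rm lin}(w)=\hat\phi-\sum_{n\in S}\psi_n ,$$
where the influence score $\psi_n$ is the derivative of $\phi(\hat\theta(w),w)$ in $w_n$ at $w=\vec1$.

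**Definition 1.** The Maximum Influence Perturbation and the AMIP are
$$\Psi_\alpha=\max_{w\in W_\alpha}\phi(\hat\theta(w),w)-\hat\phi,\qquad \hat\Psi_\alpha=\max_{w\in W_\alpha}\phi^{\rm lin}(w)-\hat\phi .$$
The second maximum is attained by dropping the $k$ most negative scores, or all negative scores if there are fewer than $k$. We write $\Psi^{\rm refit}_\alpha$ for the true change when that set is dropped.

If $\phi$ depends only on $\theta$, the scores sum to zero. The negative ones then carry half of $\sum_n|\psi_n|$, so
$$\hat\Psi_\alpha\ge\frac\alpha2\sum_{n=1}^N|\psi_n| .\tag{1}$$

### 2.2 The existing guarantee

Accuracy is measured by four maxima over $W_\alpha$:
$$\mathrm{Diff}_\theta=\max\|\hat\theta(w)-\hat\theta\|,\qquad \mathrm{Err}_\theta=\max\|\hat\theta(w)-\theta^{\rm lin}(w)\|,$$
$$\mathrm{Diff}_\phi=\max|\phi(\hat\theta(w),w)-\hat\phi|,\qquad \mathrm{Err}_\phi=\max|\phi(\hat\theta(w),w)-\phi^{\rm lin}(w)| .$$

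BGM's Assumption 3 posits a compact set containing every $\hat\theta(w)$. On that set, the inverse of the average Jacobian is bounded by $C_{op}$, and the root mean squares of the norms of $G(\theta,d_n)$ and $H(\theta,d_n)$ are bounded by $C_{gh}$. The Jacobians are also Lipschitz at $\hat\theta$ in root mean square, with constant $L_h$, on a ball of radius $\Delta_\theta$.

Write $K_0=C_{op}C_{gh}$ and $\lambda_0=C_{op}L_h$. For smooth $\phi$, BGM's Theorem 1 gives $\mathrm{Err}_\phi\le C_1\alpha$ and $\mathrm{Diff}_\phi\le C_2\sqrt\alpha$. It is derived from the bound
$$\mathrm{Err}_\theta\le2PK_0^2(1+P\lambda_0)\,\alpha,\qquad\text{which requires}\quad\alpha\le\frac1{4PK_0^2(1+P\lambda_0)^2}.\tag{2}$$

## 3 Underlying theory and interpretation

We begin with a fixed dataset, about which only a few second moments are known. We then ask how much more is true of a random sample.

### 3.1 Accuracy for general Z-estimators

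Let $g_n=H^{-1}G(\hat\theta,d_n)$ and $A_n(\theta)=H^{-1}H(\theta,d_n)$.

**Assumption 1.** The matrix $H$ is invertible, and each $G(\cdot,d_n)$ is continuously differentiable on the ball $\|\theta-\hat\theta\|\le R$. There are $\sigma>0$ and $\kappa,\lambda\ge0$ such that, for all $\theta$ in this ball and all unit vectors $a,a'$,
$$\frac1N\sum_n(a^Tg_n)^2\le\sigma^2,\qquad\frac1N\sum_n\big(a^T(A_n(\hat\theta)-I)a'\big)^2\le\kappa^2,$$
$$\frac1N\sum_n\big(a^T(A_n(\theta)-A_n(\hat\theta))a'\big)^2\le\lambda^2\|\theta-\hat\theta\|^2 .$$

Unlike BGM, we do not assume that the reweighted estimators exist or lie in a given set. Our condition on $\phi$ is their Assumption 4, with the constants named separately.

**Assumption 2.** As a function of $(\theta,w/\sqrt N)$, the quantity $\phi$ has an $L_\phi$-Lipschitz gradient. At the full sample, its two partial gradients have norms at most $C_\theta$ and $C_w$.

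Put $\chi=\sqrt{\alpha/(1-\alpha)}$ and $\mu=\lambda/\sqrt{1-\alpha}$. The relevant range of $\alpha$ is
$$\kappa\chi<1\quad\text{and}\quad(1-\kappa\chi)^2\ge2\sigma\mu\chi .\tag{3}$$
In this range, the smallest positive solution of $t=\sigma\chi+\kappa\chi t+\mu t^2/2$ is
$$t_\alpha=\frac{2\sigma\chi}{1-\kappa\chi+\sqrt{(1-\kappa\chi)^2-2\sigma\mu\chi}} .$$
Let $e_\alpha=t_\alpha-\sigma\sqrt{\alpha(1-\alpha)}$.

**Theorem 1.** *Let Assumptions 1 and 2 and condition (3) hold, with $t_\alpha\le R$. For every $w\in W_\alpha$, the weighted equation has exactly one solution $\hat\theta(w)$ within distance $t_\alpha$ of $\hat\theta$, and*
$$\mathrm{Diff}_\theta\le t_\alpha,\qquad\mathrm{Diff}_\phi\le C_\theta t_\alpha+C_w\sqrt\alpha+\tfrac12L_\phi(t_\alpha^2+\alpha),$$
$$\mathrm{Err}_\theta\le e_\alpha,\qquad\mathrm{Err}_\phi\le C_\theta e_\alpha+\tfrac12L_\phi(t_\alpha^2+\alpha).$$
*For every $N,k,P$ and every choice of constants satisfying (3), a single problem attains all four bounds with equality. If (3) fails, there is a problem satisfying Assumption 1 whose weighted equation has no solution for some $w\in W_\alpha$.*

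**(a) The bound has no dimension factor.** BGM's assumptions imply Assumption 1 with $\sigma=K_0$, $\kappa=\sqrt{K_0^2-1}$, $\lambda=\lambda_0$ and $R=\Delta_\theta$. For $\kappa$, note that the $A_n(\hat\theta)$ average to $I$, so the average of $\|(A_n(\hat\theta)-I)a'\|^2$ is the average of $\|A_n(\hat\theta)a'\|^2$ minus one. As $\alpha\to0$,
$$t_\alpha=\sigma\sqrt\alpha+O(\alpha),\qquad e_\alpha=\big(\sigma\kappa+\tfrac12\lambda\sigma^2\big)\alpha+O(\alpha^{3/2}).$$
Theorem 1 therefore recovers BGM's theorem and removes the factors of $P$ in (2).

For instance, take $P=10$, $K_0=5$, $\lambda_0=1$ and $\Delta_\theta$ large. The leading constant falls from $5500$ to about $37$. The admissible fraction rises from below $0.001\%$ to about $0.29\%$.

**(b) For OLS and IV the bound is computable.** In these models $\lambda=0$. One may take $\sigma^2$ to be the largest eigenvalue of the sandwich covariance, and $\kappa^2$ the largest eigenvalue of $N^{-1}\sum_n(A_n-I)^T(A_n-I)$.

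**(c) A fixed population never attains the worst case.** The extremal datasets change with $\alpha$. BGM suggest in a footnote that uniform integrability might improve their rates. In fact second moments suffice, and the gain is enough to give relative accuracy.

**Corollary 1.** *Let the data be IID from a fixed distribution, with $\hat\theta\to\theta_*$ in probability and $J=\mathbb EH(\theta_*,d)$ invertible. Suppose $H(\cdot,d)$ is $M(d)$-Lipschitz on a neighborhood of $\theta_*$, and that $G(\theta_*,d)$, $H(\theta_*,d)$ and $M(d)$ are square integrable. Let $\phi=\phi(\theta)$ have a Lipschitz gradient. If $\alpha\to0$ at any rate, then*
$$\mathrm{Diff}_\phi=o_p(\sqrt\alpha),\qquad \mathrm{Err}_\phi=o_p(\alpha).$$
*If also $U=\nabla\phi(\theta_*)^TJ^{-1}G(\theta_*,d)$ is not almost surely zero, then $\hat\Psi_\alpha/\Psi_\alpha\to1$ and $\Psi^{\rm refit}_\alpha/\Psi_\alpha\to1$ in probability.*

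### 3.2 Accuracy for regressions with many parameters

The sample quantities in Assumption 1 can themselves grow with $P$. To reach dimensions proportional to $N$, we use the structure of regression. Call a random vector $\zeta$ *$K$-sub-Gaussian* if $\mathbb E\exp((a^T\zeta)^2/K^2)\le2$ for all unit $a$. It need not be centered or have independent coordinates.

**Assumption 3.** The data are IID, $\phi=\phi(\theta)$, and $G(\theta,d)=z\,\rho(x^T\theta,d)$, where $x,z\in\mathbb R^P$ are components of $d$ and $\rho$ is scalar. For some $K\ge1$ and $\theta_*$, the following hold.

1. The vectors $x$ and $z$ are $K$-sub-Gaussian.
2. The derivative $\rho'$ in the first argument is bounded by $K$ and is $K$-Lipschitz.
3. The gradient $\nabla\phi$ is $K$-Lipschitz, and $\|\nabla\phi(\theta_*)\|\le K$.
4. We have $\mathbb EG(\theta_*,d)=0$, and $J=\mathbb EH(\theta_*,d)$ satisfies $\|J^{-1}\|\le K$.
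5. Either the problem is *linear*, meaning that $\rho(\cdot,d)$ and $\phi$ are affine, or the residual $\varepsilon=\rho(x^T\theta_*,d)$ is $K$-sub-Gaussian.

Let $b=0$ for a linear problem and $b=1$ otherwise. Let $\hat\varepsilon_n=\rho(x_n^T\hat\theta,d_n)$ be the fitted residuals. Define
$$L=\log\frac e\alpha,\qquad\eta=\frac PN+\alpha L,\qquad r^2=\max\Big\{1,\ \max_{|S|=k}\frac1k\sum_{n\in S}\hat\varepsilon_n^2\Big\}.$$

**Theorem 2.** *Under Assumption 3 there are $c,C>0$, depending only on $K$, such that the following holds with probability at least $1-N^{-10}$, simultaneously for all $k$ with $\eta\le c$.*

*For each $w\in W_\alpha$, the weighted equation has a unique solution in a ball about $\theta_*$ whose radius depends only on $K$. For linear problems it has a unique solution in $\mathbb R^P$. These solutions satisfy*
$$\begin{aligned}\mathrm{Diff}_\phi&\le C\,r\alpha\sqrt L,&\qquad\mathrm{Err}_\phi&\le C\,\eta\cdot r\alpha\sqrt L,\\ \mathrm{Diff}_\theta&\le C\,r\sqrt{\alpha\eta},&\qquad\mathrm{Err}_\theta&\le C\,\eta\cdot r\sqrt{\alpha\eta}.\end{aligned}\tag{4}$$
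*Moreover,*
$$|\Psi_\alpha-\hat\Psi_\alpha|+|\Psi^{\rm refit}_\alpha-\hat\Psi_\alpha|\le C\eta\,\hat\Psi_\alpha+C\alpha\big(rL\sqrt{\alpha\eta}+b\,r^2\eta\big).\tag{5}$$
*If $\varepsilon$ is $K$-sub-Gaussian, then $r\le C\sqrt L$.*

The rates in (4) are attained in the most familiar models.

**Theorem 3.** *Let $z=x\sim\mathcal N(0,I_P)$ and $\phi(\theta)=v^T\theta$ with $\|v\|=1$. Consider either*

- *OLS with independent $\mathcal N(0,1)$ errors, or*
- *correctly specified logistic regression with $\|\theta_*\|$ bounded and $v^T\theta_*=0$.*

*Along any sequence with $\alpha\to0$ and $P/N\to0$, with probability tending to one, all four inequalities in (4) hold in reverse with a positive constant in place of $C$. Here $r$ is of order $\sqrt L$ for OLS, and $r=1$ for logistic regression.*

The bounds (4) compare the error with the largest effect the assumptions allow. The finer bound (5) compares it with the AMIP of the problem at hand. Define $U$ as in Corollary 1, so that $\mathbb EU^2$ is the population version of BGM's squared "noise."

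**Corollary 2.** *Consider a sequence of problems satisfying Assumption 3 with fixed $K$ and $\mathbb EU^2\ge1/K$. Suppose $\alpha\to0$, $P/N\to0$, and one of the following holds:*

1. *the problems are linear and $\mathbb E|\varepsilon|^q\le K$ for a fixed $q>2$;*
2. *$|\rho|\le K$;*
3. *$\varepsilon$ is $K$-sub-Gaussian and $LP/N\to0$.*

*Then $\hat\Psi_\alpha/\Psi_\alpha\to1$ and $\Psi_\alpha^{\rm refit}/\Psi_\alpha\to1$ in probability.*

**(a) The growth conditions are needed.** Appendix B.3 shows that neither $\alpha\to0$ nor $P/N\to0$ can be removed. One might hope that these two conditions always suffice under Assumption 3. That is false: the same appendix shows that the logarithm in case 3 cannot be dropped.

**(b) A single quantity is approximated better than the whole vector.** The bound on $\mathrm{Err}_\phi$ is smaller than the bound on $\mathrm{Err}_\theta$ by the factor $\sqrt{1+P/(kL)}$. Any argument that first bounds the parameter error and then applies the smoothness of $\phi$ loses this factor.

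**(c) Leverage drives the error.** The leverage of any $k$ points is at most of order $\eta$. The dropped points can concentrate a large change in their own fitted values. The proof shows that they cannot do this to the retained points, which keeps the nonlinear remainder small even when $P$ is proportional to $N$.

### 3.3 Limitations

Theorem 2 needs regression structure and sub-Gaussian regressors, and we have not made its constants explicit. It does not give constants uniform in $P$ for designs with many rare indicator variables. Quantities that depend explicitly on $w$, such as the endpoints of a confidence interval, are covered by Theorem 1 only. If the estimating equation has several solutions, our results concern the local solution described in each theorem.

### 3.4 Related work

BGM's theorem builds on Giordano et al. (2019a), and Giordano et al. (2019b) give explicit bounds for higher-order expansions. Weiner, Azar and Nadler (2026) bound leave-one-out errors along a greedy path, assuming uniform invertibility and bounds on each observation. Our proof of Theorem 1 uses Kantorovich's majorant method (Kantorovich and Akilov, 1982). Its extremal example extends the two-valued construction with which BGM show that their exponents are tight. What we add is the exact error and range at every $\alpha$.

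The closest work to Theorems 2 and 3 is Rubinstein and Hopkins (2026), on Gaussian logistic regression with $k,P\ll\sqrt N$. They show that, up to powers of $\log N$, the worst-case error of one Newton step is $(k^2+kP)/N^2$ and its worst-case distance from the linear approximation is $(k^2+k^{1/2}P^{3/2})/N^2$. They expect no phase transition beyond their range. For the worst-case error of the linear approximation, our results confirm this for all $k,P=o(N)$ and identify the logarithms. Splitting the error at the Newton step goes back at least to Koh et al. (2019).

For OLS with sub-Gaussian data, bounds of the order of our $\mathrm{Diff}_\theta$ and $\mathrm{Diff}_\phi$ appear in Azar, Feldman and Nadler (2025). They conjecture that their bound on $\mathrm{Diff}_\theta$ is optimal up to logarithms. Theorem 3 shows that it is optimal up to a constant whenever $k,P=o(N)$.

Fisher et al. (2022) compare the AMIP with its population version, whereas we compare it with exact refitting. Konrad and Kuschnig (2026) compare it with the exact change in a regression coefficient when the control adjustments are held fixed. Hu et al. (2024) and Huang et al. (2024) exhibit datasets on which additive approximations fail. Moitra and Rohatgi (2023) and Rubinstein and Hopkins (2025) give algorithms that certify robustness for OLS.

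Our main probabilistic device is to compare with an estimator that has not seen a given set of points. This is the leave-one-out method of high-dimensional regression (e.g., El Karoui et al., 2013), applied here to all small sets at once.

## 4 Examples

### 4.1 Least squares and instrumental variables

Take $\rho(s,d)=s-y$, with $z=x$ for OLS and $z$ the instruments for exactly identified IV. Let $\phi$ be one coefficient. With sub-Gaussian residuals, Theorem 2 gives
$$\mathrm{Diff}_\phi\le C\,\frac{kL}N,\qquad\mathrm{Err}_\phi\le C\,\frac{kL\,(P+kL)}{N^2}\qquad\text{whenever }P+kL\le cN .$$
For Gaussian OLS, $K_0$ is of order $P$. Hence (2) gives an error bound of order $P^3k/N$, and only when $P^3k$ is at most of order $N$.

Heavy-tailed outcomes enlarge $r$, but they enlarge the bounds on the effect and on the error by the same factor. By Corollary 2, any bounded moment above the second suffices for the AMIP to be asymptotically exact.

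### 4.2 Logistic regression

Take $z=x$ and $\rho(s,d)=(1+e^{-s})^{-1}-y$, so that $r=1$. In the setting of Theorem 3,
$$\mathrm{Err}_\theta\asymp\frac{\sqrt k\,(P+kL)^{3/2}}{N^2},\qquad\mathrm{Err}_\phi\asymp\frac{k\sqrt L\,(P+kL)}{N^2}.$$
The upper bounds also hold for misspecified models and sub-Gaussian designs satisfying Assumption 3. The proof of Theorem 2 further bounds the parameter error of one Newton step by $Ck\sqrt L(P+kL)/N^2$. This extends the corresponding upper bound of Rubinstein and Hopkins to the range $P+kL\le cN$.

## 5 Conclusion

A report of robustness from the AMIP is only as reliable as the linear approximation behind it. When nothing is known beyond the second moments in Assumption 1, Theorem 1 gives the best possible guarantee. For regressions with light-tailed regressors, accuracy is governed by $P/N+\alpha\log(e/\alpha)$. Under the conditions of Corollary 2, sorting the influence scores asymptotically solves the original combinatorial problem. Sharp rates for heavy-tailed designs, and for confidence limits in high dimensions, remain open.

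## Appendix A. Detailed proofs

### A.1 General Z-estimators

**Proof of the bounds in Theorem 1.** Let $w$ drop a fraction $\alpha'\le\alpha$, and let $E_w$ denote the average over retained points. For scalars $f_n$ with mean square at most $s^2$, Cauchy–Schwarz gives $|E_wf|\le s/\sqrt{1-\alpha}$. If the $f_n$ also sum to zero, then
$$|E_wf|=\Big|\frac1N\sum_n\Big(\frac{w_n}{1-\alpha'}-1\Big)f_n\Big|\le s\sqrt{\frac{\alpha'}{1-\alpha'}}\le s\chi .$$

Define $\Phi(\Delta)=\Delta-E_wH^{-1}G(\hat\theta+\Delta,d_n)$. Its fixed points correspond to solutions of the weighted equation. Both $g_n$ and $A_n(\hat\theta)-I$ sum to zero. Testing against unit vectors therefore gives
$$\|\Phi(0)\|\le\sigma\chi,\qquad\|\Phi'(0)\|\le\kappa\chi,\qquad\|\Phi'(\Delta)-\Phi'(0)\|\le\mu\|\Delta\| .$$
For $\|\Delta\|\le t_\alpha$, integration along a segment yields
$$\|\Phi(\Delta)-\Phi(0)\|\le\|\Phi'(0)\|\|\Delta\|+\tfrac12\mu\|\Delta\|^2\le t_\alpha-\sigma\chi .\tag{6}$$
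So $\Phi$ maps the closed ball of radius $t_\alpha$ into itself, and Brouwer's theorem gives a fixed point $\Delta$.

Since $\kappa\chi<1$ and $\kappa\chi+\mu t_\alpha\le1$, we have $\|\Phi'\|<1$ in the interior of the ball. Thus $\Phi$ strictly reduces the distance between distinct points of the ball, and the fixed point is unique.

Next, $\theta^{\rm lin}(w)-\hat\theta=(1-\alpha')\Phi(0)$. Hence
$$\|\hat\theta(w)-\theta^{\rm lin}(w)\|\le\|\Phi(\Delta)-\Phi(0)\|+\alpha\|\Phi(0)\|\le t_\alpha-(1-\alpha)\sigma\chi=e_\alpha .\tag{7}$$

Finally, the point $(\theta,w/\sqrt N)$ moves a squared distance of at most $t_\alpha^2+\alpha$. The first-order expansion of $\phi$ in these variables has remainder at most $L_\phi(t_\alpha^2+\alpha)/2$. Its linear term is at most $C_\theta t_\alpha+C_w\sqrt\alpha$ in absolute value, and differs from $\phi^{\rm lin}(w)-\hat\phi$ by at most $C_\theta e_\alpha$. The remaining claims are proved in Appendix B.1. ∎

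**Proof of Corollary 1.** Let $f_n=1+\|G(\theta_*,d_n)\|+\|H(\theta_*,d_n)\|+M(d_n)$. For every $T>0$,
$$\max_{|S|\le k}\frac1N\sum_{n\in S}f_n\le\alpha T+\sqrt\alpha\Big(\frac1N\sum_nf_n^2\,\mathbb I(f_n>T)\Big)^{1/2}.$$
Taking $T=\alpha^{-1/4}$ and using Markov's inequality shows that the left side is $o_p(\sqrt\alpha)$.

The law of large numbers gives $H\to J$. So $\|g_n\|$ and $\|A_n(\hat\theta)-I\|$ are at most $O_p(1)f_n$, uniformly in $n$. Also, Assumption 1 holds with probability tending to one, with a fixed $R$ and with $\sigma,\kappa,\lambda=O_p(1)$.

For a centered sequence, the sum over retained points is minus the sum over $S$. Therefore $\|\Phi(0)\|$ and $\|\Phi'(0)\|$ are $o_p(\sqrt\alpha)$, uniformly in $w$. Since $t_\alpha=o_p(1)$, the first inequality in (6) gives $\|\Delta\|\le2\|\Phi(0)\|$ with probability tending to one.

The first inequalities in (6) and (7) now give $\mathrm{Diff}_\theta=o_p(\sqrt\alpha)$ and $\mathrm{Err}_\theta=o_p(\alpha)$. Expanding $\phi$ transfers both rates.

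Both $\Psi_\alpha$ and $\Psi_\alpha^{\rm refit}$ lie within $\mathrm{Err}_\phi$ of $\hat\Psi_\alpha$. The ratio statements follow from (1), because $\sum_n|\psi_n|\to\mathbb E|U|>0$ in probability. ∎

### A.2 Regressions with many parameters

We write $A\lesssim B$ or $A=O(B)$ when $|A|\le CB$ with $C$ depending only on $K$.

Let $\ell(m)=m\log(eN/m)$ on $[0,N]$, with $\ell(0)=0$. This function is increasing and concave, and $\binom Nm\le e^{\ell(m)}$. Put $\eta_m=(P+\ell(m))/N$. For the $k$ under discussion, $\eta=\eta_k$, and we set
$$\delta=r\sqrt{\alpha\eta}\ \ge\alpha,\qquad\gamma=\sqrt{\alpha L\eta}\ \le\eta .$$
We often use the identities $\sqrt{N\eta}\sqrt{\ell(k)}=N\gamma$ and $\sqrt{N\eta}\,r\sqrt k=N\delta$.

Call $k$ *admissible* if $\eta_k\le c_0$. The constant $c_0$ depends only on $K$ and is decreased finitely many times below. We take $c\le c_0/2$ and assume $\eta_1\le c$, since otherwise Theorem 2 asserts nothing.

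Let $X$ and $Z$ have rows $x_n^T$ and $z_n^T$. A subscript $S$ selects the rows or entries in $S$, and a subscript $-S$ means that $S$ is dropped. Define
$$\rho_n(\theta)=\rho(x_n^T\theta,d_n),\qquad\beta_n(\theta)=\rho'(x_n^T\theta,d_n),\qquad F_{-S}(\theta)=\frac1N\sum_{n\notin S}z_n\rho_n(\theta),$$
and write $F=F_{-\emptyset}$.

Let $\theta_{-S}$ be the limit of the iteration $\theta\mapsto\theta-J^{-1}F_{-S}(\theta)$ started at $\theta_*$. If there is no limit, set $\theta_{-S}=\theta_*$. Put
$$\hat\theta=\theta_{-\emptyset},\qquad\Delta_S=\theta_{-S}-\hat\theta,\qquad H_{-S}=F_{-S}'(\theta_{-S}),\qquad u_{-S}=H_{-S}^{-T}\nabla\phi(\theta_{-S}),$$
where the inverse of a singular matrix is read as zero. For disjoint $S$ and $M$, define
$$V(S,M)=\mathrm{span}\big\{u_{-S},\ \ \theta_{-S}-\theta_*,\ \ \theta_{-(S\cup M)}-\theta_{-S},\ \ H_{-S}^{-T}x_j\ (j\in M)\big\}.$$
This space has dimension at most $|M|+3$. It depends only on the data outside $S$.

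**Lemma 1.** *With probability at least $1-N^{-10}$, the following hold.*

1. *For all $M$, $\|X_M\|^2+\|Z_M\|^2\lesssim P+\ell(|M|)$. In particular, $\|X\|+\|Z\|\lesssim\sqrt N$.*
2. *For all disjoint $S,M$ and all $a\in V(S,M)$,*
$$\|X_Sa\|^2+\|Z_Sa\|^2\lesssim\big(\ell(|S|)+\ell(|M|)\big)\|a\|^2 .$$
3. *We have $\|F'(\theta_*)-J\|\lesssim\sqrt{\eta_1}$. If $\varepsilon$ is $K$-sub-Gaussian, then also $\|F(\theta_*)\|\lesssim\sqrt{\eta_1}$, and $\|\varepsilon_M\|^2\lesssim\ell(|M|)$ for all $M$.*

*Proof.* Let $\zeta_1,\dots,\zeta_m$ be independent and $K$-sub-Gaussian, and let $V$ be a fixed subspace of dimension $p$. For unit $a$ we have $\mathbb E\exp(\sum_i(a^T\zeta_i)^2/K^2)\le2^m$. The unit sphere of $V$ has a $1/2$-net of at most $5^p$ points. Markov's inequality gives, with probability at least $1-e^{-s}$,
$$\sup_{a\in V,\ \|a\|=1}\sum_i(a^T\zeta_i)^2\le4K^2(m\log2+p\log5+s).$$

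For part 2, fix a nonempty $S$ and a set $M$, and condition on the data outside $S$. Apply the display with $s=20(\ell(|S|)+\ell(|M|))$. There are at most $e^{\ell(i)+\ell(m)}$ pairs of sizes $(i,m)$, and $\ell(i)\ge\log(eN)$ for $i\ge1$. The total failure probability is therefore at most $2N^2(eN)^{-19}$. Part 1 and the bound on $\varepsilon_M$ follow in the same way, with $p=P$ and $p=1$.

For the other claims, we use Bernstein's inequality (Vershynin, 2018, Theorem 2.8.1). It says that a mean of $N$ IID variables with sub-exponential norm $O(1)$ is within $O(\sqrt{s/N}+s/N)$ of its expectation, with probability at least $1-2e^{-s}$. Apply it to $(a^Tz_n)(x_n^Ta')\beta_n(\theta_*)$ and to $(a^Tz_n)\varepsilon_n$. Let $a,a'$ range over a $1/4$-net of at most $9^P$ unit vectors, and take $s=20N\eta_1$. ∎

We work on this event until the end of the proof of Theorem 2. The next lemma locates the solutions.

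**Lemma 2.** *There is a closed ball $B$ about $\theta_*$, with radius depending only on $K$, and with $B=\mathbb R^P$ if $b=0$, such that the following hold for admissible $k$ and $|S|\le k$.*

1. *On $B$ we have $\|F_{-S}'(\theta)-J\|\le1/(2K)$. Hence any average of these matrices has an inverse of norm at most $2K$, and $\|\theta-\theta'\|\le2K\|F_{-S}(\theta)-F_{-S}(\theta')\|$ on $B$.*
2. *The point $\theta_{-S}$ is the unique zero of $F_{-S}$ in $B$, and $\|H_{-S}-J\|\lesssim\eta^{1/4}$.*
3. *We have $\|\Delta_S\|\lesssim\sqrt{\eta/N}\,\|\hat\varepsilon_S\|\le\delta$.*
4. *We have $\|\hat\varepsilon_S\|\lesssim\|\varepsilon_S\|+\sqrt{\ell(k)}\,\|\hat\theta-\theta_*\|$.*

*If $\varepsilon$ is $K$-sub-Gaussian, then $\|\theta_{-S}-\theta_*\|\lesssim\sqrt\eta$ and $r\lesssim\sqrt L$. In all cases $b\delta\lesssim\gamma$.*

*Proof.* Dropping $S$ changes $F'$ by $O(\|Z_S\|\|X_S\|/N)=O(\eta)$. If $b=0$, then $F'$ is constant.

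Otherwise, suppose $\|\theta-\theta_*\|\le R\le1$. Let $M$ index the $\lfloor RN\rfloor$ largest values of $|x_n^T(\theta-\theta_*)|$. Since $\|X(\theta-\theta_*)\|^2\lesssim NR^2$, every other value is $O(\sqrt R)$. Split the sum defining $F'(\theta)-F'(\theta_*)$ over $M$ and its complement. Using boundedness of $\rho'$ on $M$ and its Lipschitz property elsewhere, we get
$$\|F'(\theta)-F'(\theta_*)\|\lesssim P/N+R\log(e/R)+\sqrt R .$$
In both cases, then,
$$\|F_{-S}'(\theta)-J\|\lesssim\sqrt\eta+b\sqrt R .\tag{8}$$
Choosing the radius of $B$ and $c_0$ small proves part 1.

The iteration defining $\theta_{-S}$ is thus $1/2$-Lipschitz on $B$. If $\varepsilon$ is sub-Gaussian, then
$$\|F_{-S}(\theta_*)\|\le\|F(\theta_*)\|+N^{-1}\|Z_S\|\|\varepsilon_S\|\lesssim\sqrt\eta .$$
So for small $c_0$ the iteration maps $B$ into itself. This is automatic when $b=0$. The contraction principle gives the unique zero. In the sub-Gaussian case, part 1 gives $\|\theta_{-S}-\theta_*\|\lesssim\sqrt\eta$. Together with (8), this proves part 2.

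Since $F(\hat\theta)=0$,
$$F_{-S}(\theta_{-S})-F_{-S}(\hat\theta)=N^{-1}Z_S^T\hat\varepsilon_S .\tag{9}$$
Part 3 follows from part 1 and Lemma 1(1).

For part 4, Lemma 1(2) and part 3 give
$$\begin{aligned}\|\hat\varepsilon_S\|&\lesssim\|\varepsilon_S\|+\|X_S(\theta_{-S}-\theta_*)\|+\|X_S\Delta_S\|\\&\lesssim\|\varepsilon_S\|+\sqrt{\ell(k)}\,\|\hat\theta-\theta_*\|+\sqrt{N\eta}\,\|\Delta_S\|\\&\lesssim\|\varepsilon_S\|+\sqrt{\ell(k)}\,\|\hat\theta-\theta_*\|+\eta\|\hat\varepsilon_S\| .\end{aligned}$$
For small $c_0$ the last term can be absorbed on the left. In the sub-Gaussian case this gives $r\lesssim\sqrt L$, and hence $\delta\lesssim\gamma$. ∎

We next show that a deletion cannot concentrate its effect on a few retained points. Call a vector $t$ indexed by $S^c$ *spread* if
$$\|t_M\|^2\lesssim\big(\ell(k)+\ell(|M|)\big)\delta^2\quad\text{for all }M\subseteq S^c .$$
Let $M_t$ index the $k$ largest entries of such a vector in absolute value. For $j>k$, the $j$th largest squared entry is $O(\delta^2\log(eN/j))$. Since $\sum_{j\le N}\log^2(eN/j)\lesssim N$, a spread vector satisfies
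$$\|t_{M_t}\|^2\lesssim\ell(k)\delta^2,\qquad\sum_{j\in S^c\setminus M_t}t_j^4\lesssim N\delta^4 .\tag{10}$$

Any first-order Taylor remainder $q_j$ of $\rho(\cdot,d_j)$ over an increment $\pm t_j$ obeys $|q_j|\lesssim b\min(|t_j|,t_j^2)$. Use the first bound on $M_t$ and the second elsewhere. Lemma 1(1) and (10) give
$$\Big\|\frac1N\sum_{j\notin S}z_jq_j\Big\|\lesssim b(\gamma\delta+\delta^2)\lesssim\gamma\delta .\tag{11}$$

**Lemma 3.** *For admissible $k$ and $|S|\le k$, the vector $X_{S^c}\Delta_S$ is spread.*

*Proof.* Let $\Delta^0=N^{-1}H_{-S}^{-1}Z_S^T\hat\varepsilon_S$, so that $\|\Delta^0\|\lesssim\delta$. We first show that $X_{S^c}\Delta^0$ is spread. Fix $M\subseteq S^c$. If $\ell(|M|)\ge P$, the required bound follows from Lemma 1(1).

Otherwise $\|X_M\|^2\lesssim N\eta$. For a unit vector $f$ indexed by $M$, the vector $a=H_{-S}^{-T}X_M^Tf$ lies in $V(S,M)$ and has $\|a\|^2\lesssim N\eta$. By Lemma 1(2),
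$$f^TX_M\Delta^0=N^{-1}(Z_Sa)^T\hat\varepsilon_S\lesssim\sqrt{\ell(k)+\ell(|M|)}\;\delta .$$
So $X_{S^c}\Delta^0$ is spread. If $b=0$, then $\Delta_S=\Delta^0$ by (9), and we are done.

If $b=1$, then $\theta_{-S}-\Delta^0\in B$ for small $c_0$. By (9), $F_{-S}(\hat\theta)=-H_{-S}\Delta^0$. Expanding about $\theta_{-S}$ and applying (11) to $X_{S^c}\Delta^0$ gives
$$\|F_{-S}(\theta_{-S}-\Delta^0)-F_{-S}(\hat\theta)\|\lesssim\gamma\delta .$$
Lemma 2(1) now gives $\|\Delta_S-\Delta^0\|\lesssim\gamma\delta$. Hence
$$\|X(\Delta_S-\Delta^0)\|^2\lesssim N\gamma^2\delta^2\le\ell(k)\delta^2 ,$$
and $X_{S^c}\Delta_S$ is spread as well. ∎

Let $u=H^{-T}\nabla\phi(\hat\theta)$ and $\xi=Zu$, so that $\psi_n=-\xi_n\hat\varepsilon_n/N$. Although $u$ depends on all the data, $\xi$ obeys the bound one would expect for a fixed direction.

**Lemma 4.** *For all $M$, $\|\xi_M\|^2\lesssim\ell(|M|)$. For admissible $k$ and $|S|\le k$, $\|u_{-S}-u\|\lesssim\gamma$.*

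*Proof.* Let $\Lambda=\max_{M\ne\emptyset}\|\xi_M\|/\sqrt{\ell(|M|)}$. The $j$th largest $\xi_n^2$ is at most $\Lambda^2\log(eN/j)$, so $\sum_n\xi_n^4\lesssim N\Lambda^4$.

For admissible $k$ and $|S|\le k$, we have $\|u_{-S}\|\lesssim1$ and
$$\begin{aligned}H_{-S}^T(u_{-S}-u)={}&\nabla\phi(\theta_{-S})-\nabla\phi(\hat\theta)+\frac1N\sum_{i\in S}x_i\beta_i(\hat\theta)\xi_i\\&+\frac1N\sum_{j\notin S}x_j\big(\beta_j(\hat\theta)-\beta_j(\theta_{-S})\big)\xi_j .\end{aligned}$$
The gradient difference is $O(b\delta)$. Put $t=X_{S^c}\Delta_S$. The terms indexed by $S$ and by $M_t$ contribute $O(N^{-1}\sqrt{N\eta}\,\Lambda\sqrt{\ell(k)})=O(\gamma\Lambda)$. By Lemma 3, (10) and Cauchy–Schwarz, the remaining terms contribute at most a constant times
$$b\Big(\frac1N\sum_{j\in S^c\setminus M_t}t_j^2\xi_j^2\Big)^{1/2}\lesssim b\delta\Lambda .$$
Since $b\delta\lesssim\gamma$, we obtain
$$\|u_{-S}-u\|\lesssim\gamma(1+\Lambda).\tag{12}$$

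Now let $S$ attain the maximum defining $\Lambda$, and take $k=|S|$. If this $k$ is admissible, Lemma 1 and (12) give
$$\Lambda\sqrt{\ell(k)}\le\|Z_Su_{-S}\|+\|Z_S\|\|u-u_{-S}\|\lesssim\sqrt{\ell(k)}\,\big(1+\eta(1+\Lambda)\big).$$
For small $c_0$ this implies $\Lambda\lesssim1$. We now fix $c_0$.

If $k$ is not admissible, then $\ell(k)\ge c_0N/2$, because $P/N\le c_0/2$. Since $\|\xi\|\lesssim\sqrt N$, we again get $\Lambda\lesssim1$. The second claim follows from (12). ∎

The last lemma says that the fitted value of a dropped point is nearly what it would be if that point alone were dropped.

**Lemma 5.** *For admissible $k$ and $|S|\le k$,*
$$\sum_{i\in S}\big(x_i^T(\theta_{-S}-\theta_{-\{i\}})\big)^2\lesssim\ell(k)\delta^2 .$$

*Proof.* Start from the partition $\{S\}$ and repeatedly halve every block that is not a singleton, as evenly as possible. Let $D_j(i)$ be the block containing $i$ after $j$ rounds. It has at most $k_j=\lceil k2^{-j}\rceil$ elements, and
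$$\theta_{-S}-\theta_{-\{i\}}=\sum_{j\ge0:\ 2^j<k}\big(\theta_{-D_j(i)}-\theta_{-D_{j+1}(i)}\big).$$

Let $D$ be a block at level $j+1$, with parent $D'$. The vector $\theta_{-D'}-\theta_{-D}$ lies in $V(D,D'\setminus D)$. By Lemma 2(3), its norm is $O(\sqrt{\eta/N}\|\hat\varepsilon_{D'}\|)$. Lemma 1(2) then gives
$$\|X_D(\theta_{-D'}-\theta_{-D})\|^2\lesssim\ell(k_j)\,\frac\eta N\,\|\hat\varepsilon_{D'}\|^2 .$$
Each parent has at most two children. Summing over $D$, level $j$ contributes a vector of squared norm $O(\ell(k_j)\delta^2)$.

For $2^j<k$, concavity gives $\ell(k_j)\le2\ell(k2^{-j})\le2^{1-j}(1+j)\ell(k)$. The square roots of these factors are summable, so the triangle inequality finishes the proof. ∎

**Proof of Theorem 2.** Lemma 2 gives existence, uniqueness, and the bounds on $r$ and $\mathrm{Diff}_\theta$. Fix $w\in W_\alpha$ with zero set $S$. Write
$$\beta_n=\beta_n(\hat\theta),\qquad t_n=x_n^T\Delta_S,\qquad q_n=\rho_n(\theta_{-S})-\rho_n(\hat\theta)-\beta_nt_n .$$
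The right side of (9) equals $H(\theta^{\rm lin}(w)-\hat\theta)$. Expanding its left side gives the exact identity
$$H\big(\theta_{-S}-\theta^{\rm lin}(w)\big)=\frac1N\sum_{i\in S}z_i\beta_it_i-\frac1N\sum_{j\notin S}z_jq_j .\tag{13}$$
The first term is $O(\eta\delta)$ by Lemma 1(1). The second is $O(\gamma\delta)$ by Lemma 3 and (11). This bounds $\mathrm{Err}_\theta$.

The second term, multiplied by $F_{-S}'(\hat\theta)^{-1}$, is exactly the error of the Newton step $\hat\theta-F_{-S}'(\hat\theta)^{-1}F_{-S}(\hat\theta)$. That error is therefore $O(\gamma\delta)$, as stated in Section 4.2.

We next show that
$$\frac1N\sum_{j\notin S}|\xi_jq_j|\lesssim b\delta^2 .\tag{14}$$
We may assume $b=1$. Let $M_\xi$ index the $\lfloor\alpha^3N\rfloor$ largest $|\xi_n|$, and let $M_t$ refer to the spread vector $t_{S^c}$. By Lemma 4, $\|\xi_{M_\xi}\|^2\lesssim N\alpha^3\log(e/\alpha^3)\lesssim N\alpha^2$, and $|\xi_n|\lesssim\sqrt L$ outside $M_\xi$. Split the sum into three parts.

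- Indices in $M_\xi$ contribute $O(N^{-1}\|\xi_{M_\xi}\|\|t\|)=O(\alpha\delta)$, and $\alpha\le\delta$.
- Indices in $M_t\setminus M_\xi$ contribute $O(N^{-1}\sqrt L\,\ell(k)\delta^2)=O(\alpha L^{3/2}\delta^2)$, and $\alpha L^{3/2}\lesssim1$.
- The rest contribute $O(N^{-1}\|\xi\|\sqrt N\delta^2)=O(\delta^2)$, by (10).

This proves (14). Multiply (13) by $u^T$ and add the $O(b\delta^2)$ Taylor remainder of $\phi$. We obtain
$$\phi(\theta_{-S})-\phi^{\rm lin}(w)=\frac1N\sum_{i\in S}\xi_i\beta_it_i+O(b\delta^2).\tag{15}$$
Here $\|\xi_S\|\lesssim\sqrt{\ell(k)}$ and $\|t_S\|\lesssim\sqrt{N\eta}\,\delta$. Hence
$$\mathrm{Err}_\phi\lesssim\gamma\delta=\eta\,r\alpha\sqrt L .$$
Also $|\phi^{\rm lin}(w)-\hat\phi|=N^{-1}|\xi_S^T\hat\varepsilon_S|\lesssim r\alpha\sqrt L$. This completes (4).

For (5), apply (9) to a singleton. It gives $\Delta_{\{i\}}=N^{-1}\bar H_i^{-1}z_i\hat\varepsilon_i$, where $\bar H_i$ is the average of $F'_{-\{i\}}$ along the segment from $\hat\theta$ to $\theta_{-\{i\}}$. Put $h_i=N^{-1}\beta_ix_i^T\bar H_i^{-1}z_i$. Then $h:=\max_i|h_i|\lesssim\eta_1$.

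By Lemmas 4 and 5, replacing $t_i$ with $x_i^T\Delta_{\{i\}}$ in (15) costs $O(\ell(k)\delta/N)=O(\alpha L\delta)$. Therefore
$$\phi(\theta_{-S})-\hat\phi=-\sum_{i\in S}(1+h_i)\psi_i+O(\alpha L\delta+b\delta^2).$$
Take $c$ small enough that $h<1$. The main term is then at most $(1+h)\hat\Psi_\alpha$ for every $S$. For the set selected by the AMIP, it is at least $(1-h)\hat\Psi_\alpha$. Since $\Psi^{\rm refit}_\alpha\le\Psi_\alpha$, both quantities are within $h\hat\Psi_\alpha+O(\alpha L\delta+b\delta^2)$ of $\hat\Psi_\alpha$. This is (5). ∎

**Proof of Corollary 2.** Constants may now also depend on $q$. By (1) and (5), it suffices to show that $rL\sqrt{\alpha\eta}+br^2\eta\to0$ in probability and that $\sum_n|\psi_n|$ stays away from zero.

First, $\|\hat\theta-\theta_*\|\to0$ in probability. For sub-Gaussian residuals this is Lemma 2. In case 1 it follows from Lemma 2(1), because Hölder's inequality gives
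$$\mathbb E\|F(\theta_*)\|^2=N^{-1}\mathbb E[\|z\|^2\varepsilon^2]\lesssim P/N .$$

In case 1, Lemma 2(4) and Hölder's inequality give $r=O_p(\alpha^{-1/q}+\sqrt L)$, and $b=0$. In case 2, $r\le K$. In case 3, $r\lesssim\sqrt L$ and $L\eta\to0$. The first requirement holds in each case.

For the second, let $u_*=J^{-T}\nabla\phi(\theta_*)$ and $U_n=(z_n^Tu_*)\varepsilon_n$. Lemma 2(2) gives $\|u-u_*\|\to0$. Hence
$$\frac1N\sum_n|\xi_n\hat\varepsilon_n-U_n|\le\frac{\|Z(u-u_*)\|\|\varepsilon\|+\|\xi\|\|\hat\varepsilon-\varepsilon\|}N\to0$$
in probability.

By Hölder's inequality, $U$ has a uniformly bounded moment of some order above two. Together with $\mathbb EU^2\ge1/K$, this bounds $\mathbb E|U|$ away from zero. Chebyshev's inequality now gives $\sum_n|\psi_n|=\mathbb E|U|+o_p(1)$. ∎

## Appendix B. The bounds are tight

### B.1 Equality in Theorem 1

Let $f_n=-1/\chi$ for $n\le k$ and $f_n=\chi$ for $n>k$. These numbers have mean zero and mean square one. Let the first coordinate of $G(\theta,d_n)$ be
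$$-\sigma f_n+(1-\kappa f_n)\theta_1-\tfrac12\mu\,\theta_1^2\,\mathbb I(n>k),$$
and let the other coordinates be $\theta_2,\dots,\theta_P$. Then $\hat\theta=0$ and $H=I$, and Assumption 1 holds for every $R$ with the given constants.

Drop the first $k$ points. The first equation becomes
$$-\sigma\chi+(1-\kappa\chi)\theta_1-\tfrac12\mu\theta_1^2=0 .\tag{16}$$
Under (3), its root nearest zero is $t_\alpha$, while $\theta_1^{\rm lin}=\alpha\sigma/\chi=\sigma\sqrt{\alpha(1-\alpha)}$. So both parameter bounds are attained. Both bounds on $\phi$ are attained by
$$\phi(\theta,w)=C_\theta\theta_1+\frac{C_w}{\sqrt{kN}}\sum_{n\le k}(1-w_n)+\frac{L_\phi}2\Big(\|\theta\|^2+\frac{\|w-\vec1\|^2}N\Big),$$
which satisfies Assumption 2.

Now suppose (3) fails. If $\kappa\chi<1$, then (16) has no real root. If $\kappa\chi\ge1$, use the same construction with $\kappa$ reduced to $1/\chi$ and $\lambda$ reduced to zero. Then (16) reads $-\sigma\chi=0$, which is impossible. ∎

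### B.2 Proof of Theorem 3

Both models satisfy Assumption 3 with a fixed $K$, and $J$ is symmetric with eigenvalues bounded above and away from zero. Also $Jv=j_0v$, where $j_0=\mathbb E\beta_1(\theta_*)\asymp1$. Put $\bar r=\sqrt L$ for OLS and $\bar r=1$ for logistic regression, so that $r\lesssim\bar r$. Below, all statements hold with probability tending to one, and $o(\cdot)$ is meant in probability.

*Step 1: a set of similar influential points.* Let $\tau=\sqrt L/2$, which tends to infinity. Let $\mathcal A$ be the event that $x^Tv\in[\tau,\tau+1]$ and, in addition,

- $\varepsilon\in[\tau,\tau+1]$, for OLS;
- $|x^T\theta_*|\le1/\tau$ and $y=0$, for logistic regression.

In both models $\Pr(\mathcal A)\gtrsim e^{-(\tau+1)^2}$, so eventually $\Pr(\mathcal A)\ge\sqrt\alpha$. The expected number of observations in $\mathcal A$ is then at least $k/\sqrt\alpha$. By Chebyshev's inequality there are at least $k$ of them. Let $T$ index the first $k$.

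Condition on which observations lie in $\mathcal A$ and on the data outside $T$. The observations in $T$ are then independent, with the law of $d$ given $\mathcal A$. Under that law, the component of $x$ along $v$ lies in $[\tau,\tau+1]$. In the logistic model, the component along $\theta_*$ has second moment at most one, by the symmetry of the link and of the truncation. All remaining components are standard normal.

Hence, for any vector $g$ determined by the conditioning, Markov's inequality gives
$$\|X_Tg\|^2=O_p\big(k\{\tau^2(v^Tg)^2+\|g\|^2\}\big).\tag{17}$$

*Step 2: the fitted quantities are nearly constant on $T$.* Put $\bar\xi=\tau/j_0$. Put $(\bar\varepsilon,\bar\beta)=(\tau,1)$ for OLS and $(\bar\varepsilon,\bar\beta)=(1/2,1/4)$ for logistic regression. We claim that
$$\|\xi_T-\bar\xi\vec1\|=o(\sqrt{kL}),\qquad\|\hat\varepsilon_T-\bar\varepsilon\vec1\|=o(\bar r\sqrt k),\qquad\|\beta_T-\bar\beta\vec1\|=o(\sqrt k).\tag{18}$$

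By Lemma 4, $\|X_T(u-u_{-T})\|\lesssim\sqrt{N\eta}\,\gamma=\eta\sqrt{kL}$. By Lemma 2(2), $\|u_{-T}-v/j_0\|\to0$. Applying (17) to $u_{-T}-v/j_0$ proves the first claim.

For the other two, the definition of $\mathcal A$ and the Lipschitz property of $\rho$ and $\rho'$ reduce the task to showing
$$\|X_T(\hat\theta-\theta_*)\|=o(\bar r\sqrt k).$$
We have $\|X_T\Delta_T\|\lesssim\eta r\sqrt k$, so it remains to treat $g=\theta_{-T}-\theta_*$. This vector has $\|g\|\lesssim\sqrt\eta$, which settles OLS by (17).

For logistic regression we also need $\tau v^Tg\to0$. Write $v^Tg=v^T\Delta_T+v^T(\hat\theta-\theta_*)$. The first part satisfies $\tau|v^T\Delta_T|\lesssim\tau\delta\lesssim\gamma\to0$.

For the second, the law of $\hat\theta-\theta_*$ is invariant under orthogonal maps fixing $\theta_*$. The space $\theta_*^\perp$ contains $v$ and has dimension at least $P/2$. Lemma 2 with $k=1$ gives $\|\hat\theta-\theta_*\|^2\le C\eta_1$, and invariance gives
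$$\mathbb E\big[(v^T(\hat\theta-\theta_*))^2\,\mathbb I(\|\hat\theta-\theta_*\|^2\le C\eta_1)\big]\lesssim\frac{\eta_1}P\lesssim\frac{\log(eN)}N .$$
Since $\tau^2\le\log(eN)$, this proves (18).

It follows that $r\asymp\bar r\asymp\bar\varepsilon$. The predicted effect of dropping $T$ is
$$N^{-1}\xi_T^T\hat\varepsilon_T=(1+o(1))\,\alpha\bar\xi\bar\varepsilon\asymp r\alpha\sqrt L .$$
By (4) its error is of smaller order. This gives the lower bound on $\mathrm{Diff}_\phi$.

*Step 3: a subset with large leverage.* For $S\subseteq T$, put $s=\sum_{i\in S}x_i$. The average of $\|s\|^2$ over all subsets of $T$ is
$$\frac14\Big\|\sum_{i\in T}x_i\Big\|^2+\frac14\sum_{i\in T}\|x_i\|^2 .$$
The first squared norm is at least $k^2\tau^2$. The second sum is at least $k\tau^2$ plus a chi-squared variable with $\nu=k\max(P-2,0)$ degrees of freedom. By Chebyshev's inequality, it is at least $(k\tau^2+\nu)/2\ge kP/2$, except with probability at most $8/(k\tau^2)$.

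So some $S\subseteq T$ has $\|s\|^2\gtrsim kN\eta$. Lemma 1(1) gives the reverse inequality. Fix this $S$ and its weight vector $w$.

By (4) and (18), $\Delta_S=N^{-1}\bar\varepsilon H^{-1}s+o(\delta)$. The matrix $H$ is symmetric, and $\|H-J\|\to0$. Since $\|s\|\delta\asymp rk\eta$, we conclude that
$$s^T\Delta_S\gtrsim rk\eta .\tag{19}$$
In particular $\|\Delta_S\|\gtrsim\delta$, which is the lower bound on $\mathrm{Diff}_\theta$.

*Step 4: the errors.* Insert (18) into (15), using $\|t_S\|\lesssim\sqrt{N\eta}\,\delta$. The term $b\delta^2$ is zero for OLS, and equals $\gamma\delta/\sqrt L$ for logistic regression. By (19),
$$v^T(\theta_{-S}-\theta^{\rm lin}(w))=N^{-1}\bar\xi\bar\beta\,s^T\Delta_S+o(\gamma\delta)\gtrsim\gamma\delta .\tag{20}$$
This is the lower bound on $\mathrm{Err}_\phi$.

In the same way, $\sum_{i\in S}\beta_it_i=\bar\beta s^T\Delta_S+o(rk\eta)\gtrsim rk\eta$. Since $0<\beta_i\le1$, Cauchy–Schwarz gives
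$$\frac1N\sum_{i\in S}\beta_it_i^2\gtrsim\frac{(rk\eta)^2}{Nk}=\eta\delta^2 .$$
Multiply (13) by $\Delta_S^T$, and use (11) and $\|\Delta_S\|\lesssim\delta$. This yields $\eta\delta\lesssim\mathrm{Err}_\theta+\gamma\delta$. By (20), $\gamma\delta\lesssim\mathrm{Err}_\theta$. Hence $\mathrm{Err}_\theta\gtrsim\eta\delta$. ∎

### B.3 The growth conditions in Corollary 2

**(a) The fraction $\alpha$ must vanish.** Take the mean of standard normal data, with $\alpha<1/2$ fixed. With probability tending to one, the AMIP drops exactly $k$ points. The true change is then $\hat\Psi_\alpha/(1-\alpha)$, so $\hat\Psi_\alpha/\Psi_\alpha\le1-\alpha$.

**(b) The ratio $P/N$ must vanish.** Take Gaussian OLS with $\phi$ one coefficient, $k=1$ and $P/N\to p_0\in(0,1)$. By the Sherman–Morrison formula, dropping point $n$ changes the coefficient by $-\psi_n/(1-\pi_n)$, where $\pi_n$ is its leverage. Each $\pi_n$ has the $\mathrm{Beta}(P/2,(N-P)/2)$ law. Exponential concentration of chi-squared variables and a union bound give $\max_n|\pi_n-p_0|\to0$. Therefore $\hat\Psi_\alpha/\Psi_\alpha\to1-p_0$.

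**(c) The logarithm in case 3 is needed.** Take $k=1$, with $P/N\to0$ but $P\log N/N\to\infty$. Write $\theta=(\theta_1,\theta')$ and $\phi(\theta)=\theta_1-\|\theta'\|^2$. Run OLS on an equal mixture of two kinds of observations.

- In the first, $x=(1,0)$ and $y$ is a uniform random sign.
- In the second, $x=(0,g)$ with $g\sim\mathcal N(0,I_{P-1})$. Independently of $g$, $y=\sqrt{\log N}$ with probability $1/N$, and $y=0$ otherwise.

Then $\theta_*=0$, $J=I/2$ and $\mathbb EU^2=2$. The residual is $2$-sub-Gaussian, so Assumption 3 holds with a fixed $K$.

With probability tending to $1/(2\sqrt e)$, exactly one observation $i$ of the second kind has $y_i\ne0$. Work on this event, and let $\Gamma$ be the matrix with rows $g_n^T$. Then $\hat\theta'=(\Gamma^T\Gamma)^{-1}g_iy_i$. Since $\|\Gamma^T\Gamma/N-I/2\|\to0$ and $\|g_i\|^2\asymp P$,
$$\|\hat\theta'\|^2\asymp\frac{P\log N}{N^2}\gg\frac1N .$$

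Any single deletion changes $\theta_1$ by $O_p(1/N)$ and raises $-\|\theta'\|^2$ by at most $\|\hat\theta'\|^2$. So $\Psi_\alpha\le(1+o_p(1))\|\hat\theta'\|^2$.

The linear prediction for dropping $i$ moves $\theta'$ by $-(1-\pi_i)\hat\theta'$, where the leverage $\pi_i$ tends to zero. Hence $\hat\Psi_\alpha\ge2(1-\pi_i)\|\hat\theta'\|^2$. Thus $\hat\Psi_\alpha/\Psi_\alpha\ge2-o_p(1)$ on an event whose probability stays away from zero.
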